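\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\vx{\vec{x}}
\def\vc{\vec{c}}
\def\hc{\hat{c}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\supp{\operatorname{supp}}
\def\md{\mathrm{mod}\text{-}}
\def\HMF#1{\mathit{HMF}^{L}_{#1}}

\begin{document}

\title[Matrix factorizations with arbitrary coefficients]
{Matrix Factorizations and Representations of Quivers:
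arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graded matrix factorizations of a weighted homogeneous polynomial
of central charge less than one. The number of variables, the coefficient
ring and the singularities are arbitrary. We show that they form the derived
category of a finite algebra which, like the Clifford algebra of a quadratic
form, varies flatly with the polynomial. Over a field this algebra has
self-injective dimension at most one, which is impossible for any larger
central charge, and it is hereditary of Dynkin type if the singularity is
isolated. We also determine all weight systems of Fermat type which admit
a flat family of algebras describing their matrix factorizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simple singularities and quivers of finite representation type are both
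classified by the Dynkin diagrams of type ADE. Kajiura, Saito and Takahashi
\cite{KST1} turned this coincidence into an equivalence of categories, as had
been conjectured in \cite{T}: the graded matrix factorizations of a polynomial
$f\in\C[x,y,z]$ of type ADE form the bounded derived category of the Dynkin
quiver of the same type. Their proof rests on the list of all indecomposable
matrix factorizations. Ueda's proof in their appendix rests on weighted
projective lines and on a theorem of Orlov \cite{O}.

Equivalences with derived categories of finite dimensional algebras have since
been found for Fuchsian singularities of genus zero \cite{KST2},\cite{LP}, for
various invertible polynomials \cite{FU},\cite{HO},\cite{Kr}, and for curve
singularities, not necessarily reduced, with non-negative $a$-invariant
\cite{BIY}. Hanihara \cite{H} derived the Dynkin quivers from finite
Cohen--Macaulay type, Tomonaga \cite{To} studied quotient surface singularities
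over non-closed fields, and Nakatani \cite{N} treated a deformation of the
polynomial of type $A$. These results concern one singularity over a field at
a time.

For quadratic forms much more is known. A quadratic form in any number of
variables has a Clifford algebra, which varies flatly with the form and
describes its matrix factorizations even when the form degenerates
(Buchweitz--Eisenbud--Herzog \cite{BEH}, Kuznetsov \cite{Ku}). For polynomials
of higher degree, the known substitute is an $A_\infty$-algebra with higher
products \cite{D},\cite{BDFIK}.

The goal of this paper is to show that the theorem of \cite{KST1} holds in the
same strength as the theorem on quadratic forms. Fix weights
$0<q_1,\dots,q_n\le\frac12$ whose \emph{central charge} $\hc=\sum_i(1-2q_i)$
is less than one. We construct one algebra $\Lambda$, finite and flat over the
ring generated over $\Z$ by the coefficients of the general polynomial. For
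\emph{every} commutative ring and \emph{every} polynomial $f$ with these
weights, including $f=0$, the graded matrix factorizations of $f$ form the
derived category of the specialization $\Lambda_f$. Over a field, $\Lambda_f$
has self-injective dimension at most one, and no such algebra exists for any
$f$ if $\hc\ge1$. If the singularity is isolated, $\Lambda_f$ is hereditary of
finite representation type, and the types $B$, $C$, $F$ and $G$ occur as well
as ADE. The construction uses no classification of singularities or of modules.

The paper is arranged as follows. In section \ref{sec:cat}, we set up matrix
factorizations over a ring and reduce the problem to finding a tilting object.
In section \ref{sec:main}, we state and prove the main theorem
(Theorem \ref{thm:main}). The point of the proof is that, for $\hc<1$, the
shifts of the Koszul factorization with phases in $[0,1)$ have only $\Hom$ and
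$\Ext^1$ between them, and $\Ext^1$ has no oriented cycles. The method of
universal extensions (\cite{Bo}, see also \cite{HP}) then gives a tilting
object. The use of phases comes from \cite{T},\cite{KST1}.
In section \ref{sec:beyond}, we drop the bound on the self-injective dimension
and ask which weight systems admit a flat family of algebras as above. We give
a necessary condition and a sufficient condition, and prove that they agree
for all weight systems of Fermat type (Theorem \ref{thm:fermat}). We do not know
whether the necessary condition is sufficient in general. Examples are
collected in section \ref{sec:ex}.

\section{Triangulated categories of matrix factorizations}
\label{sec:cat}

In this section, we fix the definitions and prepare the general facts used
later. Over a field most of them are familiar (see \cite{D}). We include
proofs since we allow any coefficient ring and any $f$.

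\subsection{The triangulated category $\HMF{B}(f)$}

\begin{defn}[Weight system]
A \emph{weight system} $W=(L;\vx_1,\dots,\vx_n;\vc)$, $n\ge1$, is an abelian
group $L$ of rank one with generators $\vx_1,\dots,\vx_n,\vc$, which has
a homomorphism $\deg:L\to\Q$ satisfying
\[
 \deg\vc=2,\qquad 0<\rho_i:=\deg\vx_i\le1 .
\]
Its \emph{central charge} is $\hc:=\sum_i(1-\rho_i)$. If $L=\Z$, $\vx_i=a_i$
and $\vc=h$, we write $W=(a_1,\dots,a_n;h)$.
\end{defn}

We adjoin a half of $\vc$ to $L$ and put
\[
 \Gamma:=(L\oplus\Z e)/(2e-\vc),\qquad \kappa:=\sum_i(e-\vx_i)\in\Gamma .
\]
Then $\deg e=1$, $\deg\kappa=\hc$, and $\Gamma/\Z e\simeq L/\Z\vc$ is finite.

Let $B$ be a commutative ring. We grade $S:=B[x_1,\dots,x_n]$ by giving $x_i$
the degree $\vx_i$, and put $\m:=(x_1,\dots,x_n)$. Let $f\in S_{\vc}$ be any
element. Note that $f\in\m^2$.

\begin{defn}[Factorization]
A \emph{curved module} is a $\Gamma$-graded $S$-module $E$ with an $S$-linear
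map $\delta$ of degree $e$ such that $\delta^2=f$. It is a
\emph{factorization} if $E=V\otimes_BS$ for a graded projective $B$-module $V$,
and a \emph{finite} factorization if moreover $V$ is finitely generated.
\end{defn}

Splitting $E$ according to the two cosets of $L$ in $\Gamma$ gives the usual
pair of maps $P_0\rightleftarrows P_1$. For curved modules $E,F$, let
$\hom(E,F)$ be the complex whose $i$-th term consists of the $S$-linear maps of
degree $ie$, with differential $\varphi\mapsto\delta\varphi-(-1)^i\varphi\delta$.
Put $\Hom(E,F):=H^0\hom(E,F)$. The shift $E(\gamma)$ is given by
$E(\gamma)_\beta=E_{\gamma+\beta}$, the sign of $\delta$ being changed if
$\gamma\notin L$.

With these morphisms, the factorizations form a triangulated category $\HH$
with translation $[1]=(e)$. We denote by $\HMF{B}(f)$ the full subcategory of
objects isomorphic to finite factorizations. For $L=\Z$ and $B=\C$, it is the
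category of graded matrix factorizations of \cite{KST1}.

The \emph{fiber} $\bar E:=E/\m E$ has a differential of square zero. It is the
direct sum of the complexes of $B$-modules
$\bar E\langle\gamma\rangle:=(\bar E_{\gamma+ie})_{i\in\Z}$, where $\gamma$
runs over representatives of $\Gamma/\Z e$.

\subsection{The Koszul factorization}

\begin{lem}\label{lem:stab}
Let $N$ be an $L$-graded $S$-module with $fN=0$, regarded as a curved module
with $\delta=0$. Let $(X,d)$ be a finite resolution of $N$ by finitely generated
graded free $S$-modules. Then $N^{st}:=\bigoplus_iX_i(ie)$ has the structure of
a factorization with
\[
 \delta=d+s_1+s_2+\cdots,\qquad s_j:X_i\to X_{i+2j-1}(j\vc),
\]
and $\hom(E,N^{st})\to\hom(E,N)$ is a quasi-isomorphism for every
factorization $E$. In particular, a short exact sequence of such modules gives
a distinguished triangle.
\end{lem}

\begin{proof}
The $s_j$ are the higher homotopies of Eisenbud \cite[Theorem 7.1]{E}, chosen
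to be homogeneous. The map of complexes is surjective. Its kernel is graded by
the bounded index $i$ and is exact for $d$. The other terms of the differential
do not lower $i$. Hence the lowest component of a cycle in the kernel can be
removed by subtracting a boundary, and repeating this shows that the kernel is
acyclic. The last statement follows since $\hom(E,-)$ is exact.
\end{proof}

Write $f=\sum x_if_i$ with homogeneous $f_i\in\m$. The \emph{Koszul
factorization} $K:=B^{st}$ is the exterior algebra over $S$ on generators
$\theta_i$ of degree $\vx_i-e$, with
\[
 \delta=\sum_i(x_i\xi_i+f_i\theta_i),\qquad \xi_i:=\partial/\partial\theta_i .
\]
Its fiber has zero differential. Let $\K\subset\HH$ be the thick subcategory
generated by all $K(\gamma)$.

\begin{lem}\label{lem:K}
{\em (i)} For every factorization $E$, there are natural quasi-isomorphisms
\[
 \hom(K(\gamma),E)\to\bar E\langle-\gamma-\kappa\rangle,\qquad
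 \hom(E,K(\gamma))\to\Hom_B(\bar E\langle-\gamma\rangle,B).
\]

{\em (ii)} A finite factorization $X$ belongs to $\K$ if and only if a power of
each $x_i$ is null-homotopic on $X$.

{\em (iii)} Let $B$ be a field, and let $X,E$ be finite factorizations with
$X\in\K$. Then $\Hom(X,E)^*\simeq\Hom(E,X(\kappa))$, naturally in $E$.
\end{lem}

\begin{proof}
(i) The second map is that of Lemma \ref{lem:stab}. The first one is evaluation
at $\theta_1\cdots\theta_n$. It is a quasi-isomorphism by the same argument,
applied to the dual Koszul complex.

(ii) The condition defines a thick subcategory, and holds for $K$ since
$x_i=\delta\theta_i+\theta_i\delta$. Conversely, suppose that all $x_i^r$ are
null-homotopic on $X$. Then $X$ is a summand of its tensor product with the
Koszul complex on $x_1^r,\dots,x_n^r$. This is an iterated extension of shifts
of the tensor product $X'$ of $X$ with the Koszul complex on $x_1,\dots,x_n$.
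By the argument of Lemma \ref{lem:stab}, both $X'$ and $\bar X\otimes_BK$
represent the functor $\Hom(-,\bar X)$ on $\HH$. Thus
$X'\simeq\bar X\otimes_BK\in\K$.

(iii) Let $Z=\Hom_S(E,X)$ be the differential module of maps of all degrees.
By (ii), each $Z[x_i^{-1}]$ is acyclic. The \v{C}ech complex on
$x_1,\dots,x_n$ therefore shows that $Z$ is naturally quasi-isomorphic to
$(Z\otimes_SH^n_\m(S))[-n]$. Since $H^n_\m(S)$ is the graded dual of
$S(-\sum\vx_i)$, the latter is the graded dual of $\Hom_S(X,E)$ shifted by
$-\kappa$.
\end{proof}

\subsection{Tilting factorizations and Clifford algebras}

A finite factorization $T$ is called \emph{tilting} if it generates $\K$ as
a thick subcategory and $\Hom(T,T[i])=0$ for $i\ne0$. For a $B$-algebra
$\Lambda$, let $D_B(\Lambda)$ be the derived category of those complexes of
right $\Lambda$-modules which are perfect over $B$. If $B$ is a regular
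noetherian ring, such as a field or $\Z$, and $\Lambda$ is finite over $B$,
then $D_B(\Lambda)=D^b(\md\Lambda)$.

\begin{prop}\label{prop:tilt}
If $T$ is tilting, then $\HMF{B}(f)\simeq D_B(\End(T))$.
\end{prop}

\begin{proof}
The dg $B$-algebra $A=\hom(T,T)$ is quasi-isomorphic to $\End(T)$. The functor
$\Phi=\hom(T,-):\HH\to D(A)$ has a left adjoint $\Psi$, given by tensoring
a semifree resolution with $T$ (see \cite{Ke1}). Since $T$ is finite, the unit
$\mathrm{id}\to\Phi\Psi$ is invertible. The fiber of $\Psi N$ has an exhaustive
filtration whose factors are sums of translates of $\bar T$, so it is
a homotopically projective complex of $B$-modules. By Lemma \ref{lem:K} (i),
$\Phi G$ is acyclic (resp.\ perfect over $B$) if and only if $\bar G$ is.

Let $E,F$ be finite and let $G$ be the cone of $\Psi\Phi E\to E$. Then $\bar G$
is acyclic and homotopically projective, hence contractible. So
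$\hom(G,\m^rF/\m^{r+1}F)$ is acyclic for all $r$, and so is $\hom(G,F/\m^rF)$.
The latter complexes form a surjective inverse system. Its limit is
$\hom(G,F)$, because $\m^rF$ vanishes in any given degree for large $r$. Thus
$\hom(G,F)$ is acyclic and $\Hom(E,F)\simeq\Hom(\Phi E,\Phi F)$.

Next let $N\in D(A)$ be perfect over $B$, and put $G=\Psi N$. There is
a homotopy equivalence $p:\bar G\to V$, where $V$ is finitely generated and
projective over $B$. For a graded projective $B$-module $C$, let
$Z(C)=(C\oplus\delta C)\otimes_BS$ be the contractible factorization freely
generated by $C$. Replacing $G$ by $G\oplus Z(V)$, we may assume that $p$ is
surjective. Its kernel is contractible, hence of the form $C\oplus\delta C$
with $\delta$ injective on $C$. A lift of $C$ to $G$ defines a morphism
$Z(C)\to G$. Let $G'$ be its cokernel. A lift of $V$ to $G$ gives a map of
graded modules $Z(C)\oplus(V\otimes_BS)\to G$, which is bijective modulo $\m$
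and hence modulo every $\m^r$. Therefore $G'/\m^rG'\simeq V\otimes_BS/\m^r$,
and the graded inverse limit $E$ of the $G'/\m^rG'$ is a finite factorization.
The morphism $G\to E$ induces $p$ on fibers. Hence
$N\simeq\Phi G\simeq\Phi E$.
\end{proof}

Let $U=\Z[u_m]$ be the polynomial ring with one variable for each monomial
$x^m$ of degree $\vc$, and put $f_U:=\sum u_mx^m$. A polynomial $f\in S_{\vc}$
is the same as a ring homomorphism $U\to B$.

\begin{defn}[Clifford algebra]
A \emph{Clifford algebra of $W$} is an associative $U$-algebra $\Lambda$,
finitely generated and projective as a $U$-module, such that there is an
equivalence of triangulated categories
\[
 \HMF{B}(f)\simeq D_B(\Lambda_f),\qquad \Lambda_f:=\Lambda\otimes_UB,
\]
for every commutative ring $B$ and every $f\in B[x_1,\dots,x_n]_{\vc}$.
\end{defn}

\begin{cor}\label{cor:bc}
If $T$ is a tilting factorization of $f_U$ and $\End(T)$ is projective over
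$U$, then $\End(T)$ is a Clifford algebra of $W$.
\end{cor}

\begin{proof}
The terms of $\hom(T,T)$ are finitely generated projective $U$-modules. Since
$U$ has finite global dimension, this complex is homotopy equivalent to
$\End(T)$. Base change is an exact functor which preserves $K$. Hence
$T\otimes_UB$ is tilting with endomorphism algebra $\End(T)\otimes_UB$.
\end{proof}

For the converse statements we use the following lemma.

\begin{lem}\label{lem:nu}
Let $k$ be a field, and suppose $\HMF{k}(f)\simeq D^b(\md\Lambda')$ for a finite
dimensional algebra $\Lambda'$. Then $\K$ corresponds to the perfect complexes.
Put $\nu:=-\otimes^{\mathbf L}_{\Lambda'}(\Lambda')^*$ and
$r:=|\Gamma/\Z e|$. Then $\nu^rX\simeq X[r\hc]$ for every perfect complex $X$.
\end{lem}

\begin{proof}
An object $X$ is perfect if and only if, for every $E$, one has
$\Hom(X,E[i])=0$ for large $i$. This holds for $K(\gamma)$ by
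Lemma \ref{lem:K} (i). Conversely, it implies $\Hom(X,X(j\vc))=0$ for large
$j$. Some positive multiple of $\vx_i$ is a positive multiple of $\vc$, so
$X\in\K$ by Lemma \ref{lem:K} (ii). The object $\nu X$ represents
$\Hom(X,-)^*$, hence $\nu X\simeq X(\kappa)$ by Lemma \ref{lem:K} (iii).
Finally, $r\kappa=(r\hc)e$.
\end{proof}

\section{$\HMF{B}(f)$ for central charge less than one}
\label{sec:main}

We state the main theorem in subsection \ref{ssec:state} and prove it in
subsection \ref{ssec:proof}.

\subsection{Statement of the main theorem}\label{ssec:state}

A finite dimensional algebra is \emph{$1$-Gorenstein} if it has injective
dimension at most one as a left and as a right module over itself. Over
a field, we say that $f$ has an \emph{isolated singularity} if $f\ne0$ and
$\operatorname{Spec}S/(f)$ is regular away from the origin.

\begin{thm}\label{thm:main}
Let $W$ be a weight system. If $\hc<1$, there is an algebra $\Lambda$, finitely
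generated and projective over $U$, with the following properties.
\begin{enumerate}
\item[(i)] For every commutative ring $B$ and every
$f\in B[x_1,\dots,x_n]_{\vc}$,
\[
 \HMF{B}(f)\simeq D_B(\Lambda_f).
\]
\item[(ii)] If $B$ is a field, then $\Lambda_f$ is $1$-Gorenstein.
\item[(iii)] If $B$ is a field and $f$ has an isolated singularity, then
$\Lambda_f$ is hereditary of finite representation type. For $L=\Z$, it is
hereditary only if the singularity is isolated.
\item[(iv)] If $B$ is an algebraically closed field and $\Lambda_f$ is
hereditary, then its quiver is a disjoint union of Dynkin quivers which depends
only on $W$.
\end{enumerate}
If $\hc\ge1$, there are no field $k$, polynomial $f$ and $1$-Gorenstein algebra
$\Lambda'$ such that $\HMF{k}(f)\simeq D^b(\md\Lambda')$.
\end{thm}

\begin{rem}
The weight systems of type ADE have $\hc=1-2/h$. In type $A_l$, we first remove
the summand $yz$ from $x^{l+1}+yz$ by Kn\"orrer periodicity \cite{Kn}, so that
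$\rho_i\le1$. The theorem of \cite{KST1} is then the case of an isolated
singularity over $\C$. It identifies the quiver in (iv), for every
characteristic, as a Dynkin quiver of the type of $W$.
\end{rem}

\subsection{The proof of Theorem \ref{thm:main}}\label{ssec:proof}

The proof has four steps.
\begin{itemize}
\item[Step 1.] We construct a tilting factorization of $f_U$ and obtain (i).
\item[Step 2.] We bound the self-injective dimension and obtain (ii).
\item[Step 3.] We treat isolated singularities and obtain (iii) and (iv).
\item[Step 4.] We show that the bound $\hc<1$ is necessary.
\end{itemize}

\medskip\noindent
{\bf Step 1.\ \ A tilting factorization of $f_U$.}

We work over $U$ and assume $\hc<1$. We call $\deg\gamma$ the \emph{phase} of
$K(\gamma)$. The elements $\gamma\in\Gamma$ with $0\le\deg\gamma<1$ form a set
of representatives of $\Gamma/\Z e$. Number them so that
$\deg\gamma_1\ge\dots\ge\deg\gamma_r$, and put $K_a:=K(\gamma_a)$. These objects
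generate $\K$. We write $\Ext^i(X,Y):=\Hom(X,Y[i])$.

\begin{lem}\label{lem:key}
The $U$-module $\Ext^i(K_a,K_b)$ is free of finite rank. It vanishes unless
$i=0$, or $i=1$ and $a<b$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:K} (i), it has a basis indexed by the subsets
$I\subset\{1,\dots,n\}$ with
$\gamma_b+ie=\gamma_a+\sum_{j\in I}(e-\vx_j)$. Taking degrees gives
\[
 i=(\deg\gamma_a-\deg\gamma_b)+\sum_{j\in I}(1-\rho_j).
\]
The first term lies in $(-1,1)$ and the second in $[0,\hc]\subset[0,1)$. Hence
$i\in\{0,1\}$, and $i=1$ forces $\deg\gamma_a>\deg\gamma_b$.
\end{proof}

Let $\F$ be the class of iterated extensions of $K_1,\dots,K_r$. By
Lemma \ref{lem:key} and induction, for $X,Y\in\F$ the complex $\hom(X,Y)$ is
quasi-isomorphic to a complex $P^0\to P^1$ of free $U$-modules of finite rank,
placed in degrees $0$ and $1$.

Fix $a$ and put $T_{a,a}:=K_a$. For $b=a+1,\dots,r$, choose generators of the
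$U$-module $\Ext^1(T_{a,b-1},K_b)$, say $s$ of them. They define a distinguished
triangle
\[
 K_b^{\oplus s}\to T_{a,b}\to T_{a,b-1}\to K_b^{\oplus s}[1].
\]
We claim that $\Ext^1(T_{a,b},K_{b'})=0$ for all $b'\le b$. For $b=a$ this is
Lemma \ref{lem:key}. For $b>a$ we have the exact sequence
\[
 \Hom(K_b^{\oplus s},K_{b'})\to\Ext^1(T_{a,b-1},K_{b'})
 \to\Ext^1(T_{a,b},K_{b'})\to\Ext^1(K_b^{\oplus s},K_{b'})=0 .
\]
If $b'<b$, the second term vanishes by induction. If $b'=b$, the first map is
surjective by construction. This proves the claim.

Put $T:=\bigoplus_aT_{a,r}\in\F$. The claim gives $\Ext^1(T,Y)=0$ for every
$Y\in\F$. So the map $P^0\to P^1$ representing $\hom(T,Y)$ is surjective, and
\begin{equation}\label{eq:proj}
 \Ext^i(T,Y)=0\ \ (i\ne0),\qquad \Hom(T,Y)\text{ is projective over }U
 \qquad(Y\in\F).
\end{equation}
Since $T_{a,r}$ is built from one copy of $K_a$ and copies of $K_b$ with $b>a$,
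descending induction on $a$ shows that $T$ generates $\K$. Thus $T$ is tilting,
and (i) holds for $\Lambda:=\End(T)$ by Corollary \ref{cor:bc}.

\medskip\noindent
{\bf Step 2.\ \ The self-injective dimension.}

Let $B=k$ be a field. We keep the letters $T$ and $K_a$ for the base changes,
and identify $\HMF{k}(f)$ with $D^b(\md\Lambda_f)$, so that $T=\Lambda_f$. As in
Corollary \ref{cor:bc}, the vanishing in \eqref{eq:proj} is preserved by base
change. Hence each $K_a$ is a $\Lambda_f$-module.

Let $E$ be a finite dimensional $\Lambda_f$-module and let $i\ge2$. The object
$T[i]$ is an iterated extension of objects $K(\gamma)$ of phase at least $2$.
For such $\gamma$ we have $\deg(\gamma-\kappa)\ge2-\hc>1$, so
$K(\gamma-\kappa)=K_a[j]$ for some $a$ and some $j\ge1$. By
Lemma \ref{lem:K} (iii),
\[
 \Hom(E,K(\gamma))\simeq\Hom(K_a[j],E)^*=0 .
\]
Therefore $\Ext^i_{\Lambda_f}(E,\Lambda_f)=0$, and the right module $\Lambda_f$
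has injective dimension at most one.

Dually, the left module $\Lambda_f^*$ has projective dimension at most one. It
has no self-extensions, and it has as many non-isomorphic indecomposable
summands as there are simple modules. By Bongartz \cite{Bo}, it is a tilting
module. So the left module $\Lambda_f$ has a coresolution of length one by
injective modules. This proves (ii).

\medskip\noindent
{\bf Step 3.\ \ Isolated singularities.}

Suppose that $f$ has an isolated singularity. A finite factorization becomes
contractible at every point where $R:=S/(f)$ is regular, so it satisfies the
condition of Lemma \ref{lem:K} (ii). Hence every $\Lambda_f$-module of finite
dimension is perfect. The global dimension of $\Lambda_f$ is then finite, and
so equals the self-injective dimension. By Step 2, $\Lambda_f$ is hereditary.

Suppose now that $\Lambda_f$ is hereditary, and let $\tau=\nu[-1]$ be the
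Auslander--Reiten translation. By Lemma \ref{lem:nu},
\[
 \tau^{-r}P\simeq P[r(1-\hc)]
\]
for every projective module $P$, and $r(1-\hc)>0$. Over a connected hereditary
algebra of infinite representation type, all $\tau^{-j}P$ with $j\ge0$ are
modules \cite{DR}. Thus $\Lambda_f$ is of finite representation type.

Assume further that $L=\Z$. Every finite factorization belongs to $\K$. In
particular $f\ne0$, for otherwise $S$ with $\delta=0$ would contradict
Lemma \ref{lem:K} (ii). Let $\p\ne\m$ be a homogeneous prime of $R$. A high
syzygy of $R/\p$ is the cokernel of a finite factorization \cite{E}, which is
contractible at $\p$. So this syzygy is free at $\p$, and $R_\p$ is regular.
A $\Z$-graded noetherian ring is regular at a prime if it is regular at the
largest homogeneous ideal contained in it \cite[Exercise 2.2.24]{BH}. Hence the
singularity is isolated, and (iii) is proved.

For (iv), let $k$ be algebraically closed and let $Q$ be the quiver of the
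hereditary algebra $\Lambda_f$. It is a union of Dynkin quivers by Gabriel's
theorem. Let $A$ be the power series ring in variables $t_m$ over $k$ if
$k$ has characteristic zero, and over the Witt vectors of $k$ otherwise. Send
$u_m$ to $t_m$ plus a lift of the corresponding coefficient of $f$. This is an
injection $U\to A$ which lifts $U\to k$.

Choose an idempotent $\varepsilon\in\Lambda_f$ with
$\varepsilon\Lambda_f\varepsilon\simeq kQ$ and
$\Lambda_f\varepsilon\Lambda_f=\Lambda_f$. Since $A$ is complete, we can lift the
vertices of $Q$ to orthogonal idempotents of $\Lambda_A:=\Lambda\otimes_UA$,
with sum $\tilde\varepsilon$, and then lift the arrows. We obtain a homomorphism
$AQ\to\tilde\varepsilon\Lambda_A\tilde\varepsilon$ between algebras which are
free of finite rank over $A$. By Nakayama's lemma, it is an isomorphism and
$\Lambda_A\tilde\varepsilon\Lambda_A=\Lambda_A$. Passing to the fraction field
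of $A$, we see that $Q$ is the quiver of $\Lambda$ over an algebraic closure of
the fraction field of $U$. This is independent of $k$ and $f$.

\medskip\noindent
{\bf Step 4.\ \ The bound on the central charge.}

Let $W$ be arbitrary, and suppose $\HMF{k}(f)\simeq D^b(\md\Lambda')$ with
$\Lambda'$ $1$-Gorenstein. Then $\Lambda'\ne0$ since $K\ne0$. The object
$\nu\Lambda'=(\Lambda')^*$ is a module. It has projective dimension at most one
on both sides, so $\nu$ lowers the least degree of non-zero cohomology by at
most one. Hence $\nu^r\Lambda'$ has no cohomology in degrees below $-(r-1)$.
Lemma \ref{lem:nu} gives $r\hc\le r-1$, so $\hc<1$. This completes the proof of
Theorem \ref{thm:main}. \qed

\section{Clifford algebras for arbitrary central charge}
\label{sec:beyond}

For $\hc\ge1$, a Clifford algebra may still exist, though its fibers are not
$1$-Gorenstein. Put
\[
 M:=\Big\{m\in\Z^n\ \Big|\ \sum m_i\vx_i\in\Z\vc\Big\},\qquad
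 \rho_I(m):=\sum_{i\in I}\rho_im_i,\qquad \rho:=\rho_{\{1,\dots,n\}} .
\]
Then $\Z^n/M\simeq L/\Z\vc$ and $\rho(M)\subset2\Z$. We say that $W$ is
\emph{split} if $\{1,\dots,n\}$ can be partitioned into blocks $I$ with
$\rho_I(M)\subset|I|\Z$. For instance, every weight system with $n\le2$ is
split. We say that $W$ is of \emph{Fermat type} if there are integers $p_i$
with $p_i\vx_i=\vc$ for all $i$.

\begin{thm}\label{thm:fermat}
Consider the following conditions on a weight system $W$.
\begin{enumerate}
\item[(a)] $W$ is split.
\item[(b)] $W$ has a Clifford algebra.
\item[(c)] $\HMF{\C}(0)\simeq D^b(\md\Lambda')$ for a finite dimensional
algebra $\Lambda'$.
\item[(d)] For every $j$, each monomial of degree $j\vc$ contains at most $2j$
distinct variables.
\end{enumerate}
Then {\em (a)}$\Rightarrow${\em (b)}$\Rightarrow${\em (c)}$\Rightarrow${\em (d)}.
If $W$ is of Fermat type, all four are equivalent.
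\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). We use truncations of the polynomial ring, as \cite{BIY}
does for curves. For $v\in\Z^n$ and a block $I$, put
\[
 t_I(v):=\lfloor\rho_I(v)/|I|\rfloor,\qquad \pi(v):=\sum_I|I|\,t_I(v).
\]
Let $N_v$ be the $\Z^n$-graded quotient of $x^vS$ whose basis consists of the
Laurent monomials $x^u$ with $u\ge v$ and $t_I(u)=t_I(v)$ for all blocks $I$.
It has finite rank, and has a finite $\Z^n$-graded free resolution $X$ defined
over $\Z$. For $m\in M$ we have
\[
 N_{v+m}=N_v(-m),\qquad \pi(v+m)=\pi(v)+\rho(m).
\]
A monomial $x^m$ of degree $\vc$ satisfies $\rho_I(m)\ge|I|$ for some block, so
it annihilates $N_v$.

We claim that, over a field, the $\Z^n$-graded extension groups satisfy
\begin{equation}\label{eq:pure}
 \Ext^i_{\Z^n}(N_v,N_u)=0\qquad\text{unless}\quad i=\pi(u)-\pi(v).
\end{equation}
By the K\"unneth formula, we may assume that there is only one block. Write
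$t$ for $t_I$. The minimal resolution of $N_v$ starts with $x^vS$. Every other
generator has a degree $w$ with
\[
 n(t(v)+1)\le\rho(w)<n(t(v)+1)+\sum\rho_i\le n(t(v)+2),
\]
where the strict inequality is seen by computing $\operatorname{Tor}$ with the
Koszul complex. So $t(w)=t(v)+1$. Thus all the groups vanish if
$t(u)\ne t(v),t(v)+1$, and only $i=0$ contributes if $t(u)=t(v)$. If
$t(u)=t(v)+1$, then $N_u$ agrees with $x^uS$ in the degrees of all generators.
Hence the group is $\Ext^i_{\Z^n}(N_v,x^uS)$, which vanishes for $i\ne n$
because $N_v$ has finite length. This proves \eqref{eq:pure}.

Now work over $U$, and put $T:=\bigoplus_vN_v^{st}[\pi(v)]$, where $v$ runs over
representatives of $\Z^n/M$. By Lemma \ref{lem:stab},
$\hom(N_v^{st},N_u^{st})$ is quasi-isomorphic to $\hom(N_v^{st},N_u)$. This is
a bounded complex of free $U$-modules of finite rank. It is the sum of the
modules $\Hom_{\Z^n}(X_i,N_{u+m})$, $m\in M$, placed in degree $i-\rho(m)$.
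Filter it by $\rho(m)$. The associated graded differential is induced by $d$.
By \eqref{eq:pure}, over every residue field of $U$ the cohomology is
concentrated in degree $\pi(u)-\pi(v)$. By Nakayama's lemma, the same holds over
$U$ and the cohomology is projective.

The module $N_v$ has a filtration whose factors are $Ux^v$ and modules $Ux^u$
with $\rho(u)-\pi(u)>\rho(v)-\pi(v)$, all annihilated by $\m$. The function
$\rho-\pi$ is defined on the finite set $\Z^n/M$, and descending induction on
its value shows that $T$ generates $\K$. Corollary \ref{cor:bc} gives (b).

\smallskip
(b)$\Rightarrow$(c) holds by definition.

\smallskip
(c)$\Rightarrow$(d). Let $\mathcal A$ be the dg category whose objects are the
$K(\ell)$, where $\ell$ runs over representatives of $L/\Z\vc$. By
Lemma \ref{lem:nu}, it is derived Morita equivalent to $\Lambda'$. Hence its
Hochschild homology is that of $\Lambda'$ \cite{Ke2}, and vanishes in negative
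homological degrees.

Since $f=0$, we may take $f_i=0$. Then the operators $\xi_i$ are closed. They
generate an exterior algebra $E$, and by Lemma \ref{lem:K} (i) its monomials
$\xi_I$ span a quasi-isomorphic subcategory $\mathcal A'\subset\mathcal A$ with
zero differential. For each $\ell$ and $I$, there is a unique representative
$\ell'$ of the form $\ell-\sum_{i\in I}\vx_i+j\vc$, and
$\xi_I:K(\ell)\to K(\ell')$ has degree $|I|-2j$.

Let $m\in M$ have non-negative entries, and put $|m|:=\sum m_i$. Regard $E$ as
a superalgebra. A Hochschild chain $a_0\otimes\dots\otimes a_s$ of $E$ of
multidegree $m$ has one lift to $\mathcal A'$ for each starting object, and the
lifts have homological degree $s-|m|+\rho(m)$. Summing the lifts is a chain
map, and so is forgetting the objects. Their composite is multiplication by
$|L/\Z\vc|$, so the first map is injective on homology.

For the exterior algebra on one odd generator $\xi$, the normalized Hochschild
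complex has zero differential. Thus $\xi\otimes\xi^{\otimes(m_i-1)}$ is
a non-zero class if $m_i\ge1$. By the K\"unneth formula, $E$ has a non-zero class
of multidegree $m$ with $s=|m|-|\supp m|$. Its image has homological degree
$\rho(m)-|\supp m|$, which must be non-negative. This is (d).

\smallskip
(d)$\Rightarrow$(a) for Fermat type. The argument is that of the terminal lemma
of Morrison and Stevens \cite{MS}. Here $\rho_i=2/p_i$. The finite group
$G:=M/\bigoplus p_i\Z$ has the characters $\chi_i(m):=m_i/p_i\in\Q/\Z$. Define
the odd function $\psi$ on $\Q/\Z$ by $\psi(0)=0$ and $\psi(t)=t-\frac12$ for
$0<t<1$. Apply (d) to the representative of $g\in G$ with $0\le m_i<p_i$. This
gives $\sum_i\psi(\chi_i(g))\ge0$. Replacing $g$ by $-g$, we obtain
\begin{equation}\label{eq:saw}
 \sum_i\psi\circ\chi_i=0 .
\end{equation}

Remove from this sum the characters of order at most two, and then as many
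pairs with $\chi_i+\chi_j=0$ as possible. The identity remains true. Suppose
that some character is left, and let $\chi$ be one of the largest order
$d\ge3$. For $a\in(\Z/d)^\times$, let $\mu(a)$ be the number of remaining
characters equal to $a\chi$. We use the finite Fourier expansion
\[
 \psi(t)=\frac{\sqrt{-1}}{2d}\sum_{b=1}^{d-1}\cot\Big(\frac{\pi b}{d}\Big)
 \exp(2\pi\sqrt{-1}\,bt)\qquad(t\in\tfrac1d\Z/\Z).
\]
For $b\in(\Z/d)^\times$, only the generators of $\Z\chi$ contribute to the
Fourier coefficient of \eqref{eq:saw} at $b\chi$, by the maximality of $d$.
Hence $\sum_a\mu(a)\cot(\pi ba^{-1}/d)=0$. For an odd Dirichlet character
$\eta$ modulo $d$, Dirichlet's theorem gives
\[
 \sum_b\eta(b)\cot(\pi b/d)=\frac{2d}{\pi}L(1,\eta)\ne0 .
\]
It follows that $\sum_a\mu(a)\eta(a)=0$ for all odd $\eta$, so $\mu$ is an even
function. Then $-\chi$ is also left, a contradiction.

Thus $\{1,\dots,n\}$ is partitioned into singletons with $2\chi_i=0$ and pairs
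with $\chi_i+\chi_j=0$. In both cases the relation says
$\rho_I(M)\subset|I|\Z$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exm}[Quadratic forms]
For $W=(1,\dots,1;2)$ we have $\hc=0$ and $r=2$. Both $K_1$ and $K_2$ have phase
zero, so Step 1 gives $T=K_1\oplus K_2$. The modules over $\Lambda_f$ are the
$\Z/2$-graded modules over the usual Clifford algebra, up to the sign convention
for $f$ (see \cite{BEH},\cite{D}). This explains our terminology.
\end{exm}

\begin{exm}[Types $B$, $C$ and $F$]
Over $\R$, the diagram of a hereditary $\Lambda_f$ is obtained by folding that
of $\Lambda_f\otimes\C$ by complex conjugation. The vertices of the latter
correspond to the matrix factorizations $M^k$ of \cite[Table 1]{KST1}, from
which the action of conjugation is read off.
\[
\begin{array}{l|c|c}
 f\in\R[x,y,z] & \text{type over }\C & \text{conjugation}\\ \hline
 x^{2l}+y^2+z^2 & A_{2l-1} & M^k\leftrightarrow M^{2l-k}\\
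 x^2y+y^{l}+z^2 & D_{l+1} & M^{l}\leftrightarrow M^{l+1}\\
 x^3+y^4+z^2 & E_6 & M^3\leftrightarrow M^4,\ M^5\leftrightarrow M^6
\end{array}
\]
The first two rows give the two series $B_l$ and $C_l$, and the third gives
$F_4$.
\end{exm}

\begin{exm}[Binary cubic forms]
Let $W=(1,1;3)$ and $f=y^3p(x/y)$, where $p$ is a monic cubic polynomial over
a field $k$. Put $C:=k[t]/(p)$. The tilting object of \cite{BIY} and
Proposition \ref{prop:tilt} show that $\Lambda_f$ is derived equivalent to
$\left(\begin{smallmatrix}k&0\\ C&C\end{smallmatrix}\right)$. This is a path
algebra of type $D_4$ if $C=k^3$, a hereditary algebra of type $G_2$ if $C$ is
a field, and an algebra of type $G_2$ of Geiss, Leclerc and Schr\"oer \cite{GLS}
if $p=t^3$. Up to derived equivalence, Theorem \ref{thm:main} places all of them
in one flat family over the whole space of integral binary cubic forms.
\end{exm}

\begin{exm}[Weights which are not of type ADE]
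The weight system $(26,21,36;78)$ has $\hc=34/39$. Its polynomials are
$u_1x^3+u_2y^2z$, and none of them has an isolated singularity. Over a field,
every $\Lambda_f$ is $1$-Gorenstein of infinite global dimension.
\end{exm}

\begin{exm}[Brieskorn--Pham weights]
Let $L=\Z$ and let $W$ be the weight system of $x_1^{p_1}+\dots+x_n^{p_n}$. The
character group of $G$ is $(\bigoplus\Z/p_i)/\Z(1,\dots,1)$. By the Chinese
remainder theorem, $2\chi_i=0$ if and only if $\gcd(p_i,p_j)\le2$ for all
$j\ne i$. Likewise, $\chi_i+\chi_j=0$ for $i\ne j$ if and only if $p_ip_j$ is
prime to all other exponents. So $W$ has a Clifford algebra if and only if,
whenever $i\ne j$ and $\gcd(p_i,p_j)>2$, the product $p_ip_j$ is prime to all
other exponents.
\end{exm}

\end{document}
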